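\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vir}{\mathfrak{V}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Wp}{\mathfrak{W}_{\ge -1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Degree zero subrings]{Non-noetherian degree zero subrings from twisted Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_0$ be the degree zero subring of the enveloping algebra of the Lie algebra of polynomial vector fields on the line. Pham and Timmins conjectured that $U_0$ is noetherian. We disprove this by twisting a Weyl module with a nilpotent parameter. The ring $U_0$ is neither left nor right noetherian, and the same holds for the Witt and Virasoro algebras, even when the weight and the central charge are fixed. For these two algebras the degree zero subring also has an infinite ascending chain of two-sided ideals. We then locate the failure. The image of $U_0$ on a tensor product of twisted Weyl modules is noetherian if and only if there are at most two factors, and we determine all orbit homomorphisms, with any number of points, under which $U_0$ has noetherian image.
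\end{abstract}

\vskip 10pt \noindent {\em Keywords:} Virasoro algebra, Witt algebra, enveloping algebra, noetherian ring, Weyl module, twisting

\vskip 5pt \noindent {\em 2020 Math. Subj. Class.:} 16P40, 16S30, 16S32, 17B35, 17B68

\section{Introduction}

Throughout, $\Z$, $\Z_+$ and $\N$ stand for the integers, the nonnegative integers and the positive integers. The ground field is $\C$.

The {\em Virasoro algebra} $\Vir$ is spanned by a central element $c$ and elements $d_i$, $i\in\Z$, with
\[
[d_i,d_j]=(j-i)d_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}c .
\]
Its quotient $\W=\Vir/\C c$ is the {\em Witt algebra}. The $d_i$ with $i\ge-1$ span a subalgebra $\Wp$ of both $\Vir$ and $\W$, the Lie algebra of polynomial vector fields on the line. These algebras are graded by $\deg d_i=i$, $\deg c=0$, and so are their enveloping algebras. We write
\[
U=U(\Wp)=\bigoplus_{n\in\Z}U_n .
\]
In each of the three enveloping algebras the degree zero subring is the centralizer of $d_0$. It is the ring that acts on the weight spaces of a weight module.

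Sierra and Walton \cite{SW1} proved that $U$, $U(\W)$ and $U(\Vir)$ are not noetherian. Their theorem has since been extended to many other Lie algebras, see \cite{AM,BI,M2}. The failure is already visible in the quotient of $U$ that acts on tensor densities, which was studied in \cite{CM,SW2}. Pham \cite{P1} placed this quotient in a sequence of quotients $B_n$, the images of the {\em orbit homomorphisms} $\Psi_n$ (see Sect.~4.2). The kernels of the $\Psi_n$ have zero intersection, and each $B_n$ satisfies the ascending chain condition on two-sided ideals \cite{P2}.

Pham and Timmins \cite{PT} showed that $B_n$ is not noetherian for $n\ge1$, but that the degree zero subring of every $B_n$ is left and right noetherian. On this evidence they made the following conjecture. They credit Mathieu and Sierra with pointing out the question.

\begin{conjecture}[{\cite[Sect.~3]{PT}}]
The ring $U_0$ is noetherian.
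\end{conjecture}

The degree zero subring of a graded noetherian ring is noetherian, so a negative answer strengthens the theorem of Sierra and Walton. A positive answer would have given a noetherian domain with an infinite descending chain of prime ideals, namely the ideals $U_0\cap\ker\Psi_n$. The existence of such a ring is one of the test problems in \cite[Appendix]{GW}.

Our purpose is to show that the conjecture is false, and to find out which of the natural quotients of $U_0$ are noetherian. We need two associative algebras. Put $D=\frac{d}{dt}$ and $\partial=tD$, and let
\[
\A=\C[t,\partial]\subset\K=\C[t,t^{-1},\partial].
\]
Both are noetherian domains. The algebra $\K$ is simple, and $\K/I$ has finite length for every nonzero left ideal $I$. We refer to \cite{MR} for these facts and for Krull dimension. We call $\K$-modules {\em Weyl modules}.

The method comes from Lu and Zhao \cite{LZ}. They twist a Weyl module $A$ by a number $b$ to get a Virasoro module $A_b$, and they find quadratic elements $w_k\in U(\Vir)$ that act on $A_b$ as multiplication by $b(b-1)t^k$. For $b(b-1)\ne0$ this recovers the action of $\K$. Related quadratic elements appear in \cite{CM,LLZ,BF}. We construct cubic and quartic analogues of $w_k$ for a tensor product of two twisted modules, and we apply them when $b(b-1)$ is nonzero but has square zero. The description of tensor products by polynomials in several variables, filtered by the order of vanishing on diagonals, goes back to Feigin and Fuchs \cite{FF}.

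In Sect.~2 we compute the action of the new elements. In Sect.~3 we prove that the degree zero subrings for $\Wp$, $\W$ and $\Vir$ are noetherian on neither side, and that this persists for every value of $d_0$ and of $c$ (Theorem \ref{main}). For $\W$ and $\Vir$ even the two-sided ideals violate the ascending chain condition (Theorem \ref{two-sided}). In Sect.~4 we give necessary and sufficient conditions for the image of $U_0$ to be noetherian, first on tensor products of twisted Weyl modules (Theorem \ref{tensor}) and then under orbit homomorphisms with any number of points (Theorem \ref{orbit}). We finish with other centralizers and other graded simple Lie algebras.

\section{Discriminants and twisted Weyl modules}

In this section we extend the formula for $w_k$ to two tensor factors. We identify $d_i\in\W$ with the vector field $t^{i+1}D$.

Let $\Lambda$ be a commutative algebra and let $b_1,\dots,b_\ell\in\Lambda$. There is an algebra homomorphism
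\begin{equation}\label{psi}
\psi_{b_1,\dots,b_\ell}:U(\W)\to\Lambda\otimes\K^{\otimes\ell},\qquad
fD\mapsto\sum_{i=1}^{\ell}\bigl(f(t_i)D_{t_i}+b_if'(t_i)\bigr).
\end{equation}
It preserves degrees, where $\deg t_i=1$, $\deg D_{t_i}=-1$ and $\Lambda$ has degree zero. For $\ell=1$ and $\Lambda=\C$ it is the twisting of \cite{LZ}, up to the automorphism $\partial\mapsto\partial+b_1$ of $\K$. For $\ell=2$ we call the variables $s,t$ and put $y=s-t$.

For $r\in\N$ define a linear map
\[
\omega_r:\C[x_1^{\pm1},\dots,x_r^{\pm1}]\to U(\W),\qquad
x_1^{i_1+1}\cdots x_r^{i_r+1}\mapsto d_{i_1}\cdots d_{i_r}.
\]
It sends polynomials into $U$ and lowers degrees by $r$. Let
\[
\Delta_r=\prod_{1\le i<j\le r}(x_i-x_j)^2 .
\]
The elements of \cite{LZ} are $w_k=-\frac12\omega_2(x_1^k\Delta_2)$.

\begin{lemma}\label{key}
Let $a,b\in\Lambda$, and put $\alpha=a(a-1)$, $\beta=b(b-1)$. Let $G$ be a Laurent polynomial, symmetric in $(b)$ and $(d)$. Then:
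\begin{enumerate}[$(a).$]
\item $\psi_{a,b}\,\omega_2(\Delta_2)=2\bigl(y^2D_sD_t+2ayD_t-2byD_s-(a+b)(a+b-1)\bigr)$;
\item $\psi_{0,0}\,\omega_2(\Delta_2G)=2G(s,t)\,y^2D_sD_t$;
\item $\psi_{a,0}\,\omega_3(\Delta_3G)=-2\alpha\bigl(G(s,s,t)+G(s,t,s)+G(t,s,s)\bigr)y^4D_t$;
\item $\psi_{a,b}\,\omega_4(\Delta_4G)=24\alpha\beta\,G(s,s,t,t)\,y^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_i=\partial/\partial x_i$. For subsets $I,J$ of $\{1,\dots,r\}$ put
\[
P_I=\prod_{i\in I}\Bigl(D_s+aD_i+\sum_{j\in I,\,j>i}D_j\Bigr),\qquad
Q_J=\prod_{i\in J}\Bigl(D_t+bD_i+\sum_{j\in J,\,j>i}D_j\Bigr).
\]
Let $F=f_1(x_1)\cdots f_r(x_r)$ and $g\in\Lambda[s^{\pm1},t^{\pm1}]$. In the product $(f_1D)\cdots(f_rD)$ each factor acts either in the variable $s$ or in the variable $t$. The Leibniz rule therefore gives
\begin{equation}\label{expand}
\psi_{a,b}(\omega_r(F))\,g=\sum_{I\sqcup J=\{1,\dots,r\}}
\bigl(P_IQ_J(Fg)\bigr)\Big|_{x_i=s\ (i\in I),\ x_j=t\ (j\in J)} .
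\end{equation}
By linearity this holds for every $F$.

Now let $F$ be divisible by $\Delta_r$, and let $m=|I|$. Then $F$ lies in the $m(m-1)$-th power of the ideal generated by the $x_i-x_j$ with $i,j\in I$. The operator $Q_J$ preserves the powers of this ideal, and $P_I$ lowers the exponent by at most $m$. If $m\ge3$, then $m(m-1)>m$, and the term of \eqref{expand} indexed by $I$ vanishes. The same is true if $|J|\ge3$.

Suppose that $I=\{i,j\}$ with $i<j$, and write $F=(x_i-x_j)^2H$. After the substitution $x_i=x_j=s$, only the terms in which both factors of $P_I$ differentiate $(x_i-x_j)^2$ survive. Since
\[
(aD_i+D_j)(aD_j)(x_i-x_j)^2=-2a(a-1),
\]
we obtain
\begin{equation}\label{pair}
P_I(Fg)\big|_{x_i=x_j=s}=-2\alpha\,(Hg)\big|_{x_i=x_j=s}.
\end{equation}
In the same way a set $J$ with two elements contributes the factor $-2\beta$.

For $F=\Delta_2$ the terms with $|I|=2$ and $|J|=2$ give $-2\alpha-2\beta$. Each of the other two terms gives $y^2D_sD_t+2ayD_t-2byD_s-2ab$. This proves $(a)$.

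In $(b)$ we have $\alpha=\beta=0$, and each of the two terms with $|I|=|J|=1$ gives $G(s,t)y^2D_sD_t$.

In $(c)$ we have $\beta=0$, so only the three terms with $|I|=2$ and $|J|=1$ remain. For them $Q_J=D_t$, and the other factors of $\Delta_3$ become $y^4$.

In $(d)$ only the six terms with $|I|=|J|=2$ remain. Each of them gives $4\alpha\beta\,G(s,s,t,t)y^8$.
\end{proof}

We also need to compare kernels. Let each of $b_1,\dots,b_\ell$ be a complex number or the symbol $*$, where every $*$ stands for a new indeterminate. Put
\[
K(b_1,\dots,b_\ell)=U\cap\ker\psi_{b_1,\dots,b_\ell}.
\]
This is a graded ideal of $U$. If two homomorphisms from $U$ have kernels $K$ and $K'$, the kernel of their tensor product is the preimage of
\begin{equation}\label{coproduct}
K\otimes U+U\otimes K'
\end{equation}
under the comultiplication. Hence the order of the $b_i$ does not matter, and an inclusion between two such kernels persists when the same entries are appended on both sides. Let $\tau$ be the anti-automorphism of $U$ with $\tau(d_i)=-d_i$. It preserves degrees.

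\begin{lemma}\label{kernels}
Let $a,b\in\C$.
\begin{enumerate}[$(a).$]
\item $K(0)=K(1)$.
\item $K(a,b)\subset K(*)\subset K(a)$.
\item $\tau K(b_1,\dots,b_\ell)=K(1-b_1,\dots,1-b_\ell)$, where $1-*$ means $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). We have $\psi_1(v)D=D\psi_0(v)$ for $v\in\Wp$, hence for all $v\in U$, and $\K$ is a domain.

(b). The second inclusion is a specialization. For the first, let $U$ act on $\C[s,t]$ through $\psi_{a,b}$. Each $y^j\C[s,t]$ is a submodule, and $U$ acts on $y^j\C[s,t]/y^{j+1}\C[s,t]\cong\C[t]$ through $\psi_{a+b+j}$. So an element $v\in K(a,b)$ satisfies $\psi_{a+b+j}(v)=0$ for all $j\in\Z_+$. Since $\psi_\gamma(v)$ is polynomial in $\gamma$, we get $v\in K(*)$.

(c). The anti-automorphism of $\K$ with $t\mapsto t$, $D\mapsto-D$ sends $fD+bf'$ to $-(fD+(1-b)f')$. Apply it in every tensor factor.
\end{proof}

\section{Chain conditions for degree zero subrings}

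In this section we use Lemma \ref{key} with nilpotent parameters to construct ascending chains, first of one-sided and then of two-sided ideals.

Let $\eps^2=0$, and let $\W$ act on $\C[\eps][s^{\pm1}]$ through $\psi_\eps$. Then
\[
d_i\cdot1=(i+1)\eps s^i,\qquad d_i\cdot\eps s^n=n\,\eps s^{n+i}.
\]
So we have a subquotient
\begin{equation}\label{E}
E=\bigl(\C\oplus\eps\C[s^{\pm1}]\bigr)/\C\eps .
\end{equation}
It is a weight module with basis $1$ and $\eps s^n$, $n\ne0$. The vectors $1$ and $\eps s^n$, $n\in\N$, span a $\Wp$-submodule $E^+$.

Fix $b\in\C\setminus\{1\}$ and $\nu\in\C\setminus\Z$, and twist the Weyl module $t^\nu\C[t^{\pm1}]$ by $b$. Let $M$ be the subspace of $E^+\otimes t^\nu\C[t^{\pm1}]$ with basis
\[
e=1\otimes t^\nu,\qquad e_n=\eps s^n\otimes t^{\nu-n}\quad(n\in\N).
\]
It is the weight space of weight $\nu+b$. Thus $M$ is a $U_0$-module, and
\begin{equation}\label{ann}
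d_0-\nu-b\in\Ann M,\qquad U_0\cap K(*,b)\subset\Ann M .
\end{equation}
Define elements $u_k\in U_0$, $k\in\Z_+$, by
\begin{equation}\label{uk}
u_k=(d_1d_{-1})^ku_0,\qquad
u_0=\begin{cases}\omega_3(\Delta_3)\,d_{-1}^3&\text{if }b=0,\\
\omega_4(\Delta_4)\,d_{-1}^8&\text{if }b\ne0.\end{cases}
\end{equation}

\begin{lemma}\label{chain}
The images of the $u_k$ in $U_0/\Ann M$ are linearly independent, and each of them spans a right ideal.
\end{lemma}

\begin{proof}
The $e_n$ span a submodule $M'$ of codimension one. Let $\chi:U_0\to\C$ be the character by which $U_0$ acts on $M/M'$.

Apply Lemma \ref{key} with $a=\eps$, so that $\alpha=-\eps$. If $b=0$, then $\omega_3(\Delta_3)$ acts as $6\eps y^4D_t$. If $b\ne0$, then $\omega_4(\Delta_4)$ acts as $-24\beta\eps y^8$, and $\beta\ne0$. In both cases $u_0M'=0$, because $\eps^2=0$. Hence $u_kM'=0$ for all $k$. For $v\in U_0$ we have $(v-\chi(v))M\subset M'$, and therefore
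\[
u_kv\equiv\chi(v)u_k\pmod{\Ann M}.
\]
This proves the second assertion.

Put $m=4$ if $b=0$ and $m=8$ otherwise. Since $d_{-1}$ acts as $D_s+D_t$, the vector $u_0e$ is a nonzero multiple of
\[
\nu(\nu-1)\cdots(\nu-m+1)\,\eps(s-t)^mt^{\nu-m}.
\]
As $\nu\notin\Z$, this is a linear combination of $e_1,\dots,e_m$ in which $e_m$ occurs. On multiples of $\eps$ the element $d_1$ acts as $s^2D_s+t^2D_t+2bt$. It follows that
\[
d_1d_{-1}e_n\in n(\nu-n)e_{n+1}+\C e_1+\dots+\C e_n ,
\]
and $n(\nu-n)\ne0$ for $n\in\N$. So $u_ke$ is a linear combination of $e_1,\dots,e_{m+k}$ in which $e_{m+k}$ occurs. The vectors $u_ke$ are thus linearly independent.
\end{proof}

{\bf Remark:} Lemma \ref{chain} already disproves the conjecture. For $b=0$ it shows that the right ideal of $U_0$ generated by
\[
(d_1d_{-1})^k\,\omega_3(\Delta_3)\,d_{-1}^3,\qquad k\in\Z_+,
\]
is not finitely generated. The ring $U_0/\Ann M$ fails to be right noetherian for the same reason as the classical triangular matrix rings with an infinite dimensional corner.

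\medskip

The next lemma removes the restriction on the weight.

\begin{lemma}\label{shift}
For every $\gamma\in\C$ there is an automorphism of $U_0$ that sends $d_0$ to $d_0+\gamma$. Moreover $U_0$ is generated by $d_0$ and the centralizer $Z$ of $d_{-1}$ in $U_0$.
\end{lemma}

\begin{proof}
A PBW monomial of negative degree contains $d_{-1}$. Putting $d_{-1}$ first or last in the ordering, we get $U_{-1}=d_{-1}U_0=U_0d_{-1}$. Since $U$ is a domain, the equation $d_{-1}v=\varphi(v)d_{-1}$ defines an automorphism $\varphi$ of $U_0$. It satisfies $\varphi(d_0)=d_0+1$, and its ring of fixed points is $Z$. From
\[
(\ad d_{-1})^k(v)=(\varphi-1)^k(v)\,d_{-1}^k
\]
we see that $\varphi-1$ is locally nilpotent. So we may put
\[
\varphi^\gamma=\sum_{k\ge0}\binom{\gamma}{k}(\varphi-1)^k .
\]
The identities $\varphi^\gamma(vv')=\varphi^\gamma(v)\varphi^\gamma(v')$ and $\varphi^\gamma\varphi^{\gamma'}(v)=\varphi^{\gamma+\gamma'}(v)$ are polynomial in $\gamma,\gamma'$ and hold for nonnegative integers. Hence they always hold, and $\varphi^\gamma$ is the required automorphism.

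If $(\varphi-1)^{k+1}v=0$, then $v'=(\varphi-1)^kv$ lies in $Z$, and $(\varphi-1)^k$ kills $v-\binom{d_0}{k}v'$. The last assertion follows by induction on $k$.
\end{proof}

To pass to larger Lie algebras we use the following standard fact.

\begin{lemma}\label{transfer}
Let $\h$ be a graded subalgebra of a $\Z$-graded Lie algebra $\g$ and let $B=U(\g)$, or else let $\h=\Wp$ and $B=U(\Vir)/(c-\theta)$ with $\theta\in\C$. Then $JB_0\cap U(\h)_0=J$ for every right ideal $J$ of $U(\h)_0$. The same holds on the left.
\end{lemma}

\begin{proof}
By the PBW theorem there is a projection $B\to U(\h)$ that preserves degrees and is left $U(\h)$-linear. It maps $JB_0$ onto $J$. There is also a right linear projection.
\end{proof}

We can now collect the results on one-sided ideals.

\begin{theorem}\label{main}
Let $\lambda,\theta\in\C$. None of the rings
\[
U_0,\qquad U(\W)_0,\qquad U(\Vir)_0,
\]
\[
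U_0/(d_0-\lambda),\qquad U(\Vir)_0/(c-\theta,\ d_0-\lambda)
\]
is left or right noetherian. In fact none of them has Krull dimension on either side.
\end{theorem}

\begin{proof}
Recall that a noetherian module has Krull dimension, and that a module with Krull dimension has no subquotient which is an infinite direct sum of nonzero modules \cite[Sect.~6.2]{MR}.

Take $b=0$ and $\nu=\frac12$ in Lemma \ref{chain}. By \eqref{ann}, the ring $U_0/(d_0-\frac12)$ has no right Krull dimension. By Lemma \ref{shift} all the rings $U_0/(d_0-\lambda)$ are isomorphic. The map $\tau$ identifies $U_0/(d_0-\lambda)$ with the opposite ring of $U_0/(d_0+\lambda)$. Hence these rings have no Krull dimension on either side.

By Lemma \ref{transfer}, the ordered set of right ideals of $U_0/(d_0-\lambda)$ embeds in that of $U(\Vir)_0/(c-\theta,d_0-\lambda)$, and likewise for left ideals. So the latter ring has no Krull dimension on either side. Each of the first three rings maps onto one of the rings just treated.
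\end{proof}

\begin{corollary}\label{weight}
For all $\lambda,\theta\in\C$ there is a weight module over $\Vir$ with central charge $\theta$ that is generated by one vector of weight $\lambda$ and has a submodule which is not finitely generated.
\end{corollary}

\begin{proof}
Let $B=U(\Vir)/(c-\theta)$ and take the module $B/B(d_0-\lambda)$. Every left ideal $J$ of $B_0$ containing $d_0-\lambda$ gives a submodule $BJ/B(d_0-\lambda)$, and $BJ\cap B_0=J$. Now apply Theorem \ref{main}.
\end{proof}

Next we turn to two-sided ideals. For the enveloping algebras themselves the ascending chain condition is expected to hold, see \cite{PS,P2}. Making both twisting parameters infinitesimal shows that it fails in degree zero.

\begin{theorem}\label{two-sided}
The rings $U(\W)_0$ and $U(\Vir)_0$ have infinite strictly ascending chains of two-sided ideals.
\end{theorem}

\begin{proof}
The first ring is a quotient of the second, so we only consider $\W$. Let $\eta^2=0$, and let $\W$ act on $\C[\eta][t^{\pm1}]$ through $\psi_{1+\eta}$, that is,
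\[
fD\cdot g=(fg)'+\eta f'g .
\]
The vectors $\eta t^n$ with $n\ne-1$ span a submodule. The quotient $E'$ has basis $t^n$, $n\in\Z$, and $\eta t^{-1}$. Let $V_n$ be the subspace of $E\otimes E'$ of total degree $n-1$ in $s$ and $t$. It is a $U(\W)_0$-module, so
\[
I_m=\Ann_{U(\W)_0}\Bigl(\bigoplus_{n>m}V_n\Bigr)
\]
is a two-sided ideal. Clearly $I_{m-1}\subset I_m$.

For $m\ge4$ put
\[
G_m=(x_1x_2x_3x_4)^{-2}\Bigl(\frac14\sum_{i,j=1}^4\frac{x_i}{x_j}-4\Bigr)^{m-4},\qquad
v_m=\frac1{24}\,\omega_4(\Delta_4G_m).
\]
The degree of $v_m$ is $12-8-4=0$. Apply Lemma \ref{key}$(d)$ with $a=\eps$ and $b=1+\eta$, so that $\alpha\beta=-\eps\eta$. Since $y^2/(st)=s/t-2+t/s$, the element $v_m$ acts as multiplication by
\[
-\eps\eta\Bigl(\frac st-2+\frac ts\Bigr)^m=-\eps\eta\sum_{n\in\Z}c_{m,n}s^nt^{-n}.
\]
Here $c_{m,m}=1$, and $c_{m,n}=0$ for $n>m$. On $E\otimes E'$ this operator kills every basis vector that involves $\eps$ or $\eta$, and
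\[
v_m(1\otimes t^{n-1})=-c_{m,n}\,\eps s^n\otimes\eta t^{-1}.
\]
Thus $v_m$ kills $V_n$ for $n>m$ and does not kill $V_m$. So $v_m\in I_m\setminus I_{m-1}$ for all $m\ge4$.
\end{proof}

\section{Noetherian and non-noetherian examples}

\subsection{Tensor products of twisted Weyl modules}

Let $b_1,\dots,b_\ell\in\C$, and take $\ell$ nonzero Weyl modules, the $i$-th of them twisted by $b_i$. The algebra $\K^{\otimes\ell}$ is simple, so it acts faithfully on their tensor product. Hence the image of $U_0$ on this tensor product is $\psi_{b_1,\dots,b_\ell}(U_0)$, whichever modules are chosen.

We first show that this ring is noetherian for $\ell=2$. The following lemma is a variant of the usual argument for idealizer rings, see \cite{R} and \cite[Sect.~1.1]{MR}.

\begin{lemma}\label{idealizer}
Let $S$ be a subalgebra of $\A$ that contains a nonzero left ideal $\A p$ and an element $q\notin\C+t\A$. Then $\A$ is a noetherian left $S$-module.
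\end{lemma}

\begin{proof}
Let $J$ be a nonzero $S$-submodule of $\A$. Then $I=\A pJ$ is a nonzero left ideal of $\A$ contained in $J$. It is generated by finitely many elements $pj_i$ with $j_i\in J$, so $I\subset\sum_iSj_i$. It remains to show that $J/I$ is finitely generated over $S$.

Let $X=\A/I$, and let $X'$ consist of the elements of $X$ killed by a power of $t$. Since $t\A=\A t$ and $\A$ is noetherian, $X'$ is a submodule and a single power of $t$ kills it. Each $t^iX'/t^{i+1}X'$ is finitely generated over $\A/t\A=\C[\partial]$. The image of $q$ in $\C[\partial]$ is not constant, so $X'$ is a noetherian $\C[q]$-module. In particular $(J/I)\cap X'$ is finitely generated over $S$.

The module $X/X'$ embeds in $\K/\K I$, and $p$ kills $J/I$. So the image of $J/I$ in $X/X'$ embeds in the vector space
\[
\operatorname{Hom}_{\K}(\K/\K p,\ \K/\K I).
\]
Both modules here have finite length, and irreducible $\K$-modules have only scalar endomorphisms. This space is therefore finite dimensional, and the lemma follows.
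\end{proof}

\begin{lemma}\label{two-factors}
For all $a,b\in\C$ the ring $\psi_{a,b}(U_0)$ is left and right noetherian.
\end{lemma}

\begin{proof}
By Lemma \ref{kernels}$(c)$ it is enough to prove, for all $a$ and $b$, that the ring is left noetherian. By Lemma \ref{kernels}$(a)$ we may assume that $a,b\ne1$. Put $R=\psi_{a,b}(U)$.

Use the coordinates $\xi=(s+t)/2$ and $y=s-t$, and put $\vartheta=yD_y$. Then $D_s=\frac12D_\xi+D_y$ and $D_t=\frac12D_\xi-D_y$, so
\begin{equation}\label{coordinates}
\psi_{a,b}(fD)=\frac{f(s)+f(t)}2\,D_\xi+\frac{f(s)-f(t)}{s-t}\,\vartheta+af'(s)+bf'(t).
\end{equation}
Let $\OO=\C[\xi,y^2]$ be the ring of symmetric polynomials in $s,t$. Put $k=1$ if $a\ne b$ and $k=2$ if $a=b$. Let $T$ be the algebra generated by $\xi$, $y^k$, $D_\xi$ and $\vartheta$. By \eqref{coordinates} we have $R\subset T$.

Commutation with an operator \eqref{coordinates} preserves $\OO$, so $R\OO$ is a subalgebra of $T$. Taking $fD=d_{-1},d_0,d_1$ in turn, we find that it contains $D_\xi$, $\vartheta$ and $(a-b)y$. Hence
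\begin{equation}\label{RO}
R\OO=T .
\end{equation}

We claim that $\OO\rho\subset R$ for a nonzero homogeneous operator $\rho$ that has degree $m\ge0$ and commutes with $D_\xi=D_s+D_t$. Up to exchanging $a$ and $b$ there are three cases.

\medskip
{\bf Case 1:} $a=b=0$. Take $\rho=y^2D_sD_t$ and use Lemma \ref{key}$(b)$.

\medskip
{\bf Case 2:} $a\ne0$ and $b=0$. Take $\rho=y^6D_t$. Use Lemma \ref{key}$(c)$ with $G=(x_1-x_3)(x_2-x_3)H(x_1,x_3)$, $H\in\OO$, which gives $-2\alpha H\rho$.

\medskip
{\bf Case 3:} $ab\ne0$. Take $\rho=y^8$. Use Lemma \ref{key}$(d)$ with $G$ a polynomial in $\frac12\sum x_i$ and $\frac12\sum x_i^2$. These two sums specialize to the generators $s+t$ and $s^2+t^2$ of $\OO$.

\medskip
This proves the claim, and \eqref{RO} gives $T\rho\subset R$.

The algebra $T$ has basis $\xi^iD_\xi^jy^{kl}\vartheta^n$ with $i,j,l,n\in\Z_+$, and $T_0$ is spanned by those with $j=i+kl$. The centralizer of $D_\xi$ in $T_0$ is spanned by those among them with $i=0$. So it is generated by $\vartheta$ and $z=y^kD_\xi^k$. We identify it with $\A$, letting $z$ and $\vartheta/k$ correspond to the generators $t$ and $\partial$. The element
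\[
h=\psi_{a,b}(d_0)=\xi D_\xi+\vartheta+a+b
\]
is central in $T_0$. Since $\xi^iD_\xi^i$ is a polynomial in $\xi D_\xi$, the ring $T_0$ is generated by $\A$ and $h$.

Let $S=R_0\cap\A$. The operator $p=D_\xi^m\rho$ is a nonzero element of $\A$, and $\A p\subset S$ because $T\rho\subset R$. By Lemma \ref{key}$(a)$, $S$ also contains
\[
q=-\tfrac12\psi_{a,b}\,\omega_2(\Delta_2)
=(\vartheta+a+b)(\vartheta+a+b-1)-(a-b)yD_\xi-\tfrac14y^2D_\xi^2 ,
\]
which is not in $\C+z\A$. By Lemma \ref{idealizer}, $\A$ is a noetherian left $S$-module. By the Hilbert basis theorem, $T_0$ is a noetherian left $S[h]$-module. Since $S[h]\subset R_0\subset T_0$, the ring $R_0$ is left noetherian.
\end{proof}

Together with Sect.~3 this gives the complete answer.

\begin{theorem}\label{tensor}
\begin{enumerate}[$(a).$]
\item For every $b\in\C$ the ring $\psi_{*,b}(U_0)$ is neither left nor right noetherian.
\item Let $b_1,\dots,b_\ell\in\C$. The ring $\psi_{b_1,\dots,b_\ell}(U_0)$ is left and right noetherian if $\ell\le2$, and is neither if $\ell\ge3$.
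\end{enumerate}
\end{theorem}

\begin{proof}
(a). For $b\ne1$ the ring is not right noetherian by \eqref{ann} and Lemma \ref{chain}. The case $b=1$ follows since $K(*,1)=K(*,0)$. Lemma \ref{kernels}$(c)$ then gives the statement on the left.

(b). For $\ell=1$ the ring is $\C[\partial]$, and for $\ell=2$ we have Lemma \ref{two-factors}. Let $\ell\ge3$. Repeated use of Lemma \ref{kernels}$(b)$ gives $K(b_1,\dots,b_{\ell-1})\subset K(*)$. Hence $K(b_1,\dots,b_\ell)\subset K(*,b_\ell)$, and our ring maps onto $\psi_{*,b_\ell}(U_0)$.
\end{proof}

\subsection{Orbit homomorphisms}

For $n\in\Z_+$ let $\g_n$ be the quotient of the span of the $d_i$, $i\ge0$, by the span of the $d_i$, $i\ge n$. Write $\bar d_i$ for the image of $d_i$. The orbit homomorphism of \cite{P1} is
\[
\Psi_n:U\to\C[t,D]\otimes U(\g_n),\qquad
fD\mapsto fD+\sum_{i=0}^{n-1}\frac{f^{(i+1)}}{(i+1)!}\,\bar d_i .
\]
Thus $\Psi_0=\psi_0$ and $\Psi_1=\psi_*$ on $U$. For $\mathbf n=(n_1,\dots,n_\ell)\in\Z_+^\ell$ let $\Psi_{\mathbf n}$ be the tensor product of the $\Psi_{n_i}$. In \cite{P1} these maps produce the primitive ideals attached to $\ell$ points. Pham and Timmins \cite{PT} proved that $\Psi_n(U_0)$ is left and right noetherian for every $n\in\Z_+$. Beyond one point there is exactly one more noetherian case.

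\begin{theorem}\label{orbit}
Let $\ell\in\N$ and $\mathbf n\in\Z_+^\ell$. The ring $\Psi_{\mathbf n}(U_0)$ is left and right noetherian if one of the following holds:
\begin{enumerate}[$(i).$]
\item $\ell=1$;
\item $\mathbf n=(0,0)$.
\end{enumerate}
In all other cases it is neither left nor right noetherian.
\end{theorem}

\begin{proof}
Case $(i)$ is the theorem of \cite{PT} just quoted, and case $(ii)$ is contained in Lemma \ref{two-factors}.

We have $\ker\Psi_{n+1}\subset\ker\Psi_n$. Also $\ker\Psi_0$ lies in the augmentation ideal, since the constants form a trivial submodule of $\C[t]$. By \eqref{coproduct}, lowering or deleting an entry of $\mathbf n$ can only enlarge $\ker\Psi_{\mathbf n}$. If $\ell=2$ and $\mathbf n\ne(0,0)$, this gives $\ker\Psi_{\mathbf n}\subset K(*,0)$. If $\ell\ge3$, then
\[
\ker\Psi_{\mathbf n}\subset K(0,0,0)\subset K(*,0)
\]
by Lemma \ref{kernels}$(b)$. In both cases $\Psi_{\mathbf n}(U_0)$ maps onto $\psi_{*,0}(U_0)$, and Theorem \ref{tensor}$(a)$ applies.
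\end{proof}

\subsection{Other centralizers}

One might try to save the conjecture by centralizing $d_{-1}$ in place of $d_0$, or both elements at once. This does not help.

\begin{corollary}
The centralizers in $U$ of $d_{-1}$ and of $\C d_{-1}+\C d_0$ are neither left nor right noetherian.
\end{corollary}

\begin{proof}
The second centralizer is the ring $Z$ of Lemma \ref{shift}. If it were noetherian on one side, then $U_0$ would be too, since $U_0$ is generated by $Z$ and a central element. The first centralizer is a graded ring with degree zero subring $Z$.
\end{proof}

\subsection{Graded simple Lie algebras}

By Mathieu's theorem \cite{M1}, an infinite dimensional graded simple Lie algebra of finite growth is the Witt algebra, a possibly twisted loop algebra, or an algebra of polynomial vector fields of Cartan type $W_n$, $S_n$, $H_{2n}$ or $K_{2n+1}$. Sierra and Walton \cite{SW1} deduced from it that none of these has a noetherian enveloping algebra. We end by sharpening their result.

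We grade a loop algebra by the powers of $t$. We grade an algebra of Cartan type by giving the standard coordinates any positive integer degrees for which the defining differential form is homogeneous.

\begin{corollary}
If $\g$ is one of these graded Lie algebras, then $U(\g)_0$ is neither left nor right noetherian.
\end{corollary}

\begin{proof}
The Witt algebra and $W_n$ contain $\Wp$ as a graded subalgebra, up to a rescaling of degrees. So does $K_{2n+1}$: take the fields whose generating function depends only on the distinguished coordinate. In these cases apply Theorem \ref{main} and Lemma \ref{transfer}.

In the other cases $\g$ contains commuting, linearly independent, homogeneous elements $y_0,y_1,\dots$ with $\deg y_0=-m<0$ and $\deg y_j=m_j>0$ for $j\in\N$. In a loop algebra they can be chosen among the elements $x\otimes t^i$ with $x$ fixed. In $S_n$ and $H_{2n}$ they can be chosen among the fields $x_2^i\,\partial/\partial x_1$, where for $H_{2n}$ the coordinates $x_1,x_2$ are conjugate. Let $\h$ be their span. Each monomial $y_0^{m_j}y_j^m$, $j\in\N$, lies in $U(\h)_0$, and none of them lies in the ideal generated by the others. So $U(\h)_0$ is not noetherian, and Lemma \ref{transfer} applies again.
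\end{proof}

\end{document}
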